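\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title[Level sets and the unit vector basis of $c_0$ or $\ell_p$]{Level sets and the multiplicative characterization of the unit vector basis of $c_0$ or $\ell_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Casazza, Dilworth, Kutzarova and Motakis proved that a bidemocratic or almost greedy basis with an approximately multiplicative norm is equivalent to the unit vector basis of $c_0$ or $\ell_p$. We give one short argument which covers both classes and all values of $p$. We also prove their characterization of $\ell_1$ without the theorems of Elton and Szemer\'edi, and we show that democracy cannot be dropped, even for unconditional bases.
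\end{abstract}

\maketitle

\section{Introduction}

Let $(e_i)$ be a semi-normalized basic sequence in a real or complex Banach space $(X,\|\cdot\|)$. Following \cite{CDKM}, we multiply finite sums $\alpha=\sum_i a_ie_i$ and $\beta=\sum_{j=1}^m b_je_j$, with $b_m\ne0$, by the rule
\begin{equation}\label{eq:product}
\alpha\otimes\beta=\sum_i\sum_{j=1}^m a_ib_j\,e_{(i-1)m+j},
\end{equation}
and we put $\alpha\otimes0=0$. Every sequence equivalent to the unit vector basis (u.v.b.) of $c_0$ or $\ell_p$ admits a constant $K\ge1$ for which
\begin{equation}\label{eq:mult}
K^{-1}\|\alpha\|\|\beta\|\le\|\alpha\otimes\beta\|\le K\|\alpha\|\|\beta\|
\qquad(\alpha,\beta\in\operatorname{span}((e_i))).
\end{equation}
Casazza, Dilworth, Kutzarova and Motakis asked about the converse.

\begin{question}[\cite{CDKM}]\label{question}
Does \eqref{eq:mult} force a semi-normalized basis to be equivalent to the u.v.b.\ of $c_0$ or of some $\ell_p$, $1\le p<\infty$?
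\end{question}

Their main results \cite[Ths.~3.1 and 5.1]{CDKM} say that it does if the basis is bidemocratic or almost greedy. In the bidemocratic case they adapt an argument of Altshuler \cite{A}. The exponent $p$ comes from the proof of Zippin's theorem \cite[Th.~2.a.9]{LT}, and the cases $p=1,\infty$ are set aside. An upper $\ell_p$-estimate follows from a multinomial expansion and H\"older's inequality. For the lower estimate, the hypothesis is transferred to the dual basis and the argument is repeated there. The almost greedy case needs, in addition, a duality theorem from \cite{DKKT} when $1<p<\infty$, and the theorems of Elton \cite{E} and Szemer\'edi \cite{S} when $p=1$.

Berasategui, Bern\'a, Dilworth, Kutzarova and Oikhberg \cite{BBDKO} have recently extended these results to minimal systems, under several weaker hypotheses. Their approach goes through translation invariance and, in the greedy case, through unconditionality, which they deduce from a dichotomy for the growth of the conditionality parameters.

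In Section~\ref{sec:bidemocratic} we prove the bidemocratic theorem from the definitions. We cut a power of $\alpha$ into its level sets and observe that, for the given norm and the $\ell_p$ norm, either norm of a piece is controlled by the other norm of the whole. The triangle inequality then gives both estimates at once. No value of $p$ is exceptional, nothing is multiplied in $X^*$, and neither translation invariance nor unconditionality has to be established. In Section~\ref{sec:democratic} the almost greedy theorem follows from one further identity.

The ingredients have precedents. Taking high powers and grouping equal coefficients is the device used in \cite{CDKM}, after \cite{A}, for the upper estimate. Aubrun and Nechita \cite{AN} bound a power from below by a single flat vector, using Cram\'er's large deviation theorem, to characterize the $\ell_p$ norms among permutation-invariant norms. Inequality \eqref{eq:level} below, which for us takes the place of permutation invariance, is a special case of a familiar estimate in greedy approximation (see \cite{AABW,DKKT}).

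The rest of the note is not needed for these two theorems. Example~\ref{example} gives a negative answer to Question~\ref{question} with an unconditional basis. In Section~\ref{sec:l1} we derive the characterization of $\ell_1$ in \cite{CDKM} from the law of large numbers.

\section{Notation and terminology}\label{sec:notation}

All bases are semi-normalized. For finite $A\subset\mathbb N$ put $\one_A=\sum_{i\in A}e_i$, and let
$$\lambda(k)=\|e_1+\dots+e_k\|,\qquad \Phi(k)=\sup\{\|\one_A\|\colon |A|\le k\}.$$
The \textit{fundamental function} $\Phi$ is nondecreasing, and $0<\Phi(1)\le\Phi(k)\le k\Phi(1)$. If $(e_i)$ is a basis for $X$, then $\Phi^*$ denotes the fundamental function of the biorthogonal sequence $(e_i^*)$ in $(X^*,\|\cdot\|_*)$. The basis is \textit{bidemocratic} if $\Phi(k)\Phi^*(k)\le Ck$ for some $C$ and all $k$. (The inequality $\Phi(k)\Phi^*(k)\ge k$ always holds.)

Let $\alpha=\sum_{i=1}^m a_ie_i$, where $a_m\ne0$. For $1\le p\le\infty$ we write $\|\alpha\|_p$ for the $\ell_p$ norm of $(a_i)$. A nonempty set of the form $\{i\colon a_i=t\}$, where $t\ne0$, is called the \textit{level set} of $\alpha$ with \textit{value} $t$.

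The coefficients of the power $\alpha^n=\alpha\otimes\dots\otimes\alpha$ are the $m^n$ products $a_{i_1}\cdots a_{i_n}$. Such a product is determined by how often each of the indices $1,\dots,m$ occurs in it. Hence
\begin{equation}\label{eq:facts}
\|\alpha^n\|_p=\|\alpha\|_p^n,\quad\text{and $\alpha^n$ has at most $(n+1)^m$ level sets.}
\end{equation}

\section{Bidemocratic bases}\label{sec:bidemocratic}

We begin with \cite[Th.~3.1]{CDKM}.

\begin{theorem}\label{thm:bidemocratic}
Every bidemocratic basis satisfying \eqref{eq:mult} is equivalent to the u.v.b.\ of $c_0$ or of some $\ell_p$, $1\le p<\infty$.
\end{theorem}

We state the argument as a proposition so that it can be used again.

\begin{proposition}\label{prop}
Let $(e_i)$ be a semi-normalized basic sequence. Suppose that there are constants $C$ and $K$ such that every $\alpha\in\operatorname{span}((e_i))$ satisfies
\begin{equation}\label{eq:level}
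|t|\,\Phi(|A|)\le C\|\alpha\|\quad\text{if $A$ is a level set of $\alpha$ with value $t$,}
\end{equation}
and
\begin{equation}\label{eq:powers}
K^{-n}\|\alpha\|^n\le\|\alpha^n\|\le K^n\|\alpha\|^n\qquad(n\ge1).
\end{equation}
Then there exists $1\le p\le\infty$ such that $K^{-1}\|\alpha\|\le\|\alpha\|_p\le K\|\alpha\|$ for all $\alpha\in\operatorname{span}((e_i))$.
\end{proposition}

\begin{proof}
Define $p\in[1,\infty]$ by
$$\frac1p=\liminf_{N\to\infty}\frac{\log\Phi(N)}{\log N}.$$
Since $\Phi$ is nondecreasing, the lower limit is unchanged if $N$ runs only through the powers of a fixed integer $k\ge2$. Also $\lambda\le\Phi\le C\lambda$ by \eqref{eq:level}. So $\liminf_n\lambda(k^n)^{1/n}=k^{1/p}$, and this is trivially true for $k=1$ as well. The $n$th power of $e_1+\dots+e_k$ has norm $\lambda(k^n)$, so \eqref{eq:powers} gives $K^{-1}\lambda(k)\le k^{1/p}\le K\lambda(k)$. Thus
\begin{equation}\label{eq:phi}
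(CK)^{-1}\Phi(k)\le k^{1/p}\le K\Phi(k).
\end{equation}

Now let $\alpha=\sum_{i=1}^m a_ie_i$, where $a_m\ne0$. If $A$ is a level set of $\alpha^n$ with value $t$, then \eqref{eq:phi} and \eqref{eq:level} give
\begin{align*}
\|t\one_A\|&\le CK|t||A|^{1/p}\le CK\|\alpha^n\|_p,\\
\|t\one_A\|_p&\le K|t|\,\Phi(|A|)\le CK\|\alpha^n\|.
\end{align*}
The vectors $t\one_A$ add up to $\alpha^n$. So, by the triangle inequality, \eqref{eq:facts} and \eqref{eq:powers},
\begin{align*}
K^{-n}\|\alpha\|^n\le\|\alpha^n\|&\le CK(n+1)^m\|\alpha\|_p^n,\\
\|\alpha\|_p^n=\|\alpha^n\|_p&\le CK(n+1)^mK^n\|\alpha\|^n.
\end{align*}
Take $n$th roots and let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bidemocratic}]
Iterating \eqref{eq:mult} gives \eqref{eq:powers}. If $A$ is a level set of $\alpha$ with value $t$, then
$$|t||A|=\Big|\sum_{i\in A}e_i^*(\alpha)\Big|\le\Phi^*(|A|)\|\alpha\|\le\frac{C|A|}{\Phi(|A|)}\|\alpha\|,$$
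which is \eqref{eq:level}. Now apply Proposition~\ref{prop}; the value $p=\infty$ corresponds to $c_0$.
\end{proof}

\begin{remark}
In \cite[Prop.~3.2]{CDKM} the bidemocratic basis is only assumed to satisfy, together with $(e_i^*)$, the left-hand inequality of \eqref{eq:powers}. This version also follows. The proof of $\|\alpha\|\le K\|\alpha\|_p$ above used only that half of \eqref{eq:powers}. It applies to $(e_i^*)$ too, for which \eqref{eq:level} is obtained by evaluating at $\one_A$. Let $p^*$ be the exponent of $(e_i^*)$. Bidemocracy gives $1/p+1/p^*\le1$, so $p^*\ge q$, where $q$ is conjugate to $p$. Hence $\|\alpha^*\|_*\le K\|\alpha^*\|_q$ on $\operatorname{span}((e_i^*))$, and therefore $\|\alpha\|_p\le K\|\alpha\|$.
\end{remark}

\section{Democratic bases}\label{sec:democratic}

A basis is \textit{democratic} if $\Phi(|A|)\le\Delta\|\one_A\|$ for some $\Delta$ and all finite $A$. For $x\in X$ and $\delta>0$, let $\mathcal G_\delta(x)$ be the sum of those terms $e_i^*(x)e_i$ for which $|e_i^*(x)|\ge\delta$. The basis is \textit{quasi-greedy} if $\|\mathcal G_\delta(x)\|\le Q\|x\|$ for some $Q$ and all $x$ and $\delta$. Both notions come from \cite{KT}. The bases with both properties are the \textit{almost greedy} bases of \cite{DKKT}. The next result is \cite[Th.~5.1]{CDKM}.

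\begin{theorem}\label{thm:almostgreedy}
Every quasi-greedy democratic basis satisfying \eqref{eq:mult} is equivalent to the u.v.b.\ of $c_0$ or of some $\ell_p$, $1\le p<\infty$.
\end{theorem}

\begin{proof}
Let $A$ be a level set of $\alpha$ with value $t$. For $0<\varepsilon<1$,
$$t\one_A=\mathcal G_{|t|}(\alpha)-\mathcal G_{|t|}(\alpha-\varepsilon t\one_A).$$
Letting $\varepsilon\to0$, we get $\|t\one_A\|\le2Q\|\alpha\|$. So \eqref{eq:level} holds with $C=2Q\Delta$, and Proposition~\ref{prop} applies.
\end{proof}

\begin{remark}
The proof of Proposition~\ref{prop} is valid for any semi-normalized linearly independent sequence. In particular, it covers the democratic \textit{truncation quasi-greedy} minimal systems considered in \cite{BBDKO}. By definition, these satisfy
$$\min_{i\in D}|a_i|\,\Big\|\sum_{i\in D}\operatorname{sign}(a_i)e_i\Big\|\le Q\|\alpha\|$$
whenever $D$ is finite and nonempty and $|a_i|\ge|a_j|$ for all $i\in D$, $j\notin D$. Apply this to $D=\{i\colon|a_i|\ge|t|\}$ and, if it is nonempty, to $D\setminus A$. Subtracting the two sums again gives $\|t\one_A\|\le2Q\|\alpha\|$.
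\end{remark}

Democracy cannot be omitted from Theorem~\ref{thm:almostgreedy}. The following example is based on the additive energy of additive combinatorics (see \cite{TV}).

\begin{example}\label{example}
For a finitely supported sequence $\alpha=(a_i)$, let $f_\alpha(z)=\sum_i|a_i|z^i$ and $\|\alpha\|=\|f_\alpha\|_{L_4(\mathbb T)}$, where the circle $\mathbb T$ has measure one. The Fourier coefficients of $|f_\alpha|^4$ are
$$S_h(\alpha)=\sum_{i_1+i_2-i_3-i_4=h}|a_{i_1}a_{i_2}a_{i_3}a_{i_4}|\qquad(h\in\mathbb Z),$$
so $0\le S_h(\alpha)\le S_0(\alpha)=\|\alpha\|^4$. The formula for $S_0$ shows that $\|\alpha\|$ increases with each $|a_i|$. Together with Minkowski's inequality, this shows that $\|\cdot\|$ is a norm. The unit vectors form a normalized $1$-unconditional basis of the completion.

If $1\le j_1,\dots,j_4\le m$, then $|j_1+j_2-j_3-j_4|<2m$. Hence \eqref{eq:product} gives
$$\|\alpha\otimes\beta\|^4=\sum_{h=-1}^1S_h(\alpha)S_{-hm}(\beta),$$
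and therefore
$$\|\alpha\|\|\beta\|\le\|\alpha\otimes\beta\|\le3^{1/4}\|\alpha\|\|\beta\|.$$
However, $\lambda(n)^4=(2n^3+n)/3$, whereas $\|\one_A\|^4=2n^2-n$ for $A=\{2,4,\dots,2^n\}$. So the basis is not democratic, and it is not equivalent to the u.v.b.\ of $c_0$ or of any $\ell_p$. Thus Question~\ref{question} has a negative answer.
\end{example}

\section{A characterization of $\ell_1$}\label{sec:l1}

The following theorem is proved in \cite[Section~4]{CDKM} by means of the theorems of Elton and Szemer\'edi. Although Theorem~\ref{thm:almostgreedy} no longer depends on it, it too has an elementary proof. The idea is to approximate a random sign vector by a combination of copies of a given vector.

\begin{theorem}\label{thm:l1}
Let $(e_i)$ be a basis which satisfies the right-hand inequality of \eqref{eq:mult}. Put $R(N)=\E\|\sum_{i=1}^N\varepsilon_ie_i\|$, where the $\varepsilon_i$ are independent symmetric signs. If $\delta=\limsup_N R(N)/N>0$, then $(e_i)$ is equivalent to the u.v.b.\ of $\ell_1$.
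\end{theorem}

\begin{proof}
After rescaling the norm, which changes $K$ and $\delta$, we have $\|e_i\|\le1$ for all $i$, so that $\|\cdot\|\le\|\cdot\|_1$. Write $\alpha\otimes_m\beta$ for the right side of \eqref{eq:product}, whether or not $b_m=0$. By continuity in $b_m$, we still have $\|\alpha\otimes_m\beta\|\le K\|\alpha\|\|\beta\|$. Cutting $\sum_{i=1}^N\varepsilon_ie_i$ into blocks of the form $e_u\otimes\sum_{i=1}^M\pm e_i$ and a remainder gives $R(N)\le K(N/M)R(M)+M$. Hence
\begin{equation}\label{eq:R}
R(M)\ge\delta M/K\qquad(M\ge1).
\end{equation}

Fix $\alpha=\sum_{i=1}^ma_ie_i$, where $m\ge2$. Using the signs of the real or of the imaginary parts of the $a_i$, choose $s\in\{-1,1\}^m$ so that $c=\sum_i s_ia_i$ satisfies $|c|\ge\|\alpha\|_1/2$.

Label $e_1,\dots,e_{m^n}$ lexicographically by the words $w\in\{1,\dots,m\}^n$. A \textit{line} $L$ consists of $m$ words $L(1),\dots,L(m)$ which agree except in one position, where $L(i)$ has the letter $i$. There are $nm^{n-1}$ lines. If that position is the $k$th, then for suitable $u$ and $v$,
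$$\alpha_L:=\sum_{i=1}^ma_ie_{L(i)}=(e_u\otimes_m\alpha)\otimes_{m^{n-k}}e_v.$$
So $\|\alpha_L\|\le K^2\|\alpha\|$. Let $\xi_L=\pm2^{m-1}$ if $(\varepsilon_{L(i)})_{i=1}^m=\pm s$, respectively, and let $\xi_L=0$ otherwise. Since $\E|\xi_L|=1$, the random vector
$$\beta=\frac mn\sum_L\xi_L\alpha_L=\sum_wb_we_w$$
satisfies $\E\|\beta\|\le m^nK^2\|\alpha\|$.

Now choose $w$ uniformly at random, independently of the signs. Let $\eta_k=1$ if $\xi_L\ne0$ for the line $L$ through $w$ in position $k$, and let $\eta_k=0$ otherwise. Then
$$\varepsilon_wb_w=\frac1n\sum_{k=1}^n m2^{m-1}\eta_k\,s_{w_k}a_{w_k}.$$
The $n$ lines through $w$ meet only at $w$. So, conditionally on $w$ and $\varepsilon_w$, the $\eta_k$ are independent and each equals $1$ with probability $2^{1-m}$. The letters $w_k$ are independent and uniform. Thus the $n$ summands are independent and bounded, and their common distribution has mean $c$ and does not depend on $n$. Computing the variance gives $\E|b_w-c\varepsilon_w|=O(n^{-1/2})$, that is,
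$$\E\Big\|\beta-c\sum_w\varepsilon_we_w\Big\|_1=O(m^nn^{-1/2}).$$
Combining this with \eqref{eq:R}, we obtain
$$\frac{\delta|c|}{K}\le\frac{|c|R(m^n)}{m^n}\le K^2\|\alpha\|+O(n^{-1/2}).$$
Letting $n\to\infty$ gives $\|\alpha\|_1\le2K^3\delta^{-1}\|\alpha\|$.
\end{proof}

\end{document}
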